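# Longest subsequences with an arbitrary up–down pattern: exact formulas and sharp asymptotics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stanley found the generating function for the length of the longest alternating subsequence of a permutation. We extend his theorem to every up–down pattern, using a refinement of Gessel's Bessel determinant. We find the precise asymptotic number of permutations avoiding any given descent word, which settles Stanley's question about its growth rate. For periodic patterns we obtain formulas for the constants in the central limit theorem, and a Berry–Esseen bound. For period three we evaluate the generating function and the mean constant by one-dimensional integrals of elementary functions.

## 1. Background and results

The *descent word* of a sequence records U for each ascent and D for each descent. For a word $\tau$ in U and D, let $b_\tau(n)$ count the permutations in $\mathfrak S_n$ having no subsequence with descent word $\tau$. The *runs* of $\tau$ are its maximal constant factors.

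For a word $\sigma$, let $\mathrm{len}_\sigma(w)$ be the greatest length of a subsequence of $w$ whose descent word is a prefix of $\sigma^\infty=\sigma\sigma\cdots$. Put
$$A_\sigma(z,t)=\sum_{n\ge0}\frac{z^n}{n!}\sum_{w\in\mathfrak S_n}t^{\mathrm{len}_\sigma(w)}.$$
Write $\mathrm{is}=\mathrm{len}_U$ and $u_a(n)=\#\{w\in\mathfrak S_n:\mathrm{is}(w)\le a\}$.

### Previous results

Stanley's main theorem [12] evaluates $A_{DU}$. Widom [14] and Pemantle (see [12]) proved the corresponding Gaussian limit law. For monotone patterns, Gessel [4] expressed the generating function of $u_a(n)$ as a Bessel determinant, and Regev [9] proved
$$u_a(n)\sim c_a\,a^{2n}n^{-(a^2-1)/2},\qquad c_a=\frac{a^{a^2/2}\prod_{j=1}^{a-1}j!}{(2\pi)^{(a-1)/2}\,2^{(a^2-1)/2}}. \tag{1}$$

Stanley [12, §5] asked about general $\sigma$ (Problem 2), and about $b_\tau(n)$ and $\lim b_\tau(n)^{1/n}$ (Problem 3). Abrams, Babson, Landau, Landau and Pommersheim [1] proved linear growth and a central limit theorem for every nonconstant $\sigma$. They gave a dynamical system for approximating the mean constant. They left open the rate of convergence and the determination of the mean and variance (their Questions 1 and 2). Menon and Singh [7] showed that these statistics depend only on the RSK recording tableau.

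I know of no earlier exact formula or growth rate for general $\tau$, and no earlier evaluation of $A_\sigma$ beyond the monotone and alternating cases.

### New results

Let $e_d(x)=x^d/d!$ if $x>0$ and $d\ge0$, and let $e_d(x)=0$ otherwise. Introduce the Bessel series
$$\phi_d(x)=\sum_{k\ge0}e_{k+d}(x)\frac{\theta^k}{k!}.$$
For $0<x\le1$ and $0\le y<1$, define $W_a^n(x,y)$ by
$$\sum_{n\ge0}W_a^n(x,y)\frac{\theta^n}{n!}=\det\big[\phi_{j-i}(x_i-y_j)\big]_{i,j=1}^a, \tag{2}$$
where $(x_1,\dots,x_a)=(x,1,\dots,1)$ and $(y_1,\dots,y_a)=(0,\dots,0,y)$. At $(x,y)=(1,0)$ this is Gessel's determinant.

Let $K_a=K_a(z)$ be the integral operator on $[0,1]$ with kernel
$$K_a(x,y)=\sum_{n\ge0}z^{n+1}\big(W_a^n(x,0)-W_a^n(x,1-y)\big).$$
If $\tau$ has run lengths $a_1,\dots,a_m$, put $K_\tau=K_{a_1}\cdots K_{a_m}$, with $K_\emptyset=I$.

**Theorem 1 (all patterns).** For every word $\tau$,
$$\sum_{n\ge0}b_\tau(n)\frac{z^n}{n!}=\frac{1-z\int_0^1K_\tau\mathbf 1\,dx}{1-z}.$$
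For nonconstant $\sigma$, write $\sigma=\sigma_1\sigma_2$, where $\sigma_1$ is the first run, and put $\eta=\sigma_2\sigma_1$. Then
$$A_\sigma(z,t)=\frac{1-z(1-t)\int_0^1\Big(Q_{\sigma_1}+t^{|\sigma_1|}K_{\sigma_1}\big(I-t^{|\sigma|}K_\eta\big)^{-1}Q_\eta\Big)\mathbf 1\,dx}{1-z}. \tag{3}$$
Here $Q_\eta=\sum_\tau t^{|\tau|}K_\tau$, summed over the proper prefixes $\tau$ of $\eta$, including the empty one. The operator $Q_{\sigma_1}$ is defined likewise.

The case $\sigma=DU$, which involves only $K_1$, is the series in Stanley's theorem.

**Theorem 2 (Stanley's Problem 3).** Let $\tau$ have run lengths $a_1,\dots,a_m$, and put $L=a_1^2+\dots+a_m^2$. Then
$$b_\tau(n)\sim\prod_{i=1}^m c_{a_i}\Big(\frac{L}{a_i^2}\Big)^{(a_i^2-1)/2}\ \prod_{i=1}^{m-1}\kappa(a_i,a_{i+1})\ \cdot\ n^{-(L-m)/2}L^n,$$
where
$$\kappa(a,b)=\binom{a+b}{a}\frac{a^ab^b}{(a+b)^{a+b}}.$$
In particular, $\lim b_\tau(n)^{1/n}=\sum a_i^2$.

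For $m=1$ this is (1). When every $a_i=1$ it gives $m^n/2^{m-1}$, the leading term of Stanley's formula.

**Theorem 3 (limit law).** Let $\sigma$ be nonconstant, and let $\mathcal D(z,s)=\det(I-sK_\eta(z))$ be the Fredholm determinant. Both $\mathcal D$ and $\mathcal D(z,t^{|\sigma|})A_\sigma(z,t)$ are entire. Near $t=1$, the equation $\mathcal D(\zeta,t^{|\sigma|})=0$ has a unique analytic solution $\zeta(t)$ with $\zeta(1)=1$.

Put $\psi(w)=-\log\zeta(e^w)$, $\mu=\psi'(0)$ and $\nu=\psi''(0)$. Then $\mu,\nu>0$. There are constants $C_1,C_2$ and $\vartheta<1$ such that, for a uniform permutation in $\mathfrak S_n$,
$$\mathbb E\,\mathrm{len}_\sigma=\mu n+C_1+O(\vartheta^n),\qquad \operatorname{Var}\mathrm{len}_\sigma=\nu n+C_2+O(\vartheta^n).$$
The distribution function of $(\mathrm{len}_\sigma-\mu n)/\sqrt{\nu n}$ is uniformly within $O(n^{-1/2})$ of the standard normal one.

Thus in general $\mu$ and $\nu$ are given by derivatives of an explicit Fredholm determinant. For period three the operators can be eliminated. Up to exchanging U and D, the nonconstant words of length three are DUU, UDU and UUD. Throughout, write $f^*(r)=f(1/r)$ and
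$$s=t^3,\qquad v=2+r+\frac1r,\qquad \delta=r-\frac1r,\qquad P(r)=1+2r-sr^3e^{z(1+r)}.$$
Let $\mathcal C$ consist of the positively oriented circles $|r|=\frac14$ and $|r+2|=\frac14$. For $|z|<1$ and $|t|<1/20$, define
$$I_j=\frac1{4\pi i}\oint_{\mathcal C}\frac{v^j\delta^2}{PP^*}\frac{dr}{r}.$$

**Theorem 4 (period three).** (a) Put
$$\beta=\frac{1-t^2I_2+(1+t^2+t^4)I_0}{I_1},\qquad B_j=t^2I_{j+1}+\beta I_j-(1+t^2+t^4)I_{j-1}.$$
Then
$$\frac{A_{DUU}}{1-t}=B_0,\qquad \frac{A_{UDU}}{1-t}=\frac{1+B_0-B_2}{t^2},\qquad \frac{A_{UUD}}{1-t}=\frac{1+t^2+\beta+B_0}{t^4}.$$

(b) Let $P_1(r)=1+2r-r^3e^{1+r}$, and let $\rho\approx0.757$ be its unique positive zero. For all three patterns, $\mu=24/\Omega-7$, where
$$\Omega=\frac8\pi\int_0^\pi\frac{(1+\cos\theta)\sin^2\theta}{|P_1(e^{i\theta})|^2}\,d\theta+\frac{2(1+\rho)^4(1-\rho)^2}{\rho^4P_1'(\rho)P_1(1/\rho)}.$$

Numerically, $\Omega\approx3.167$ and $\mu\approx0.577$.

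## 2. Proof of Theorem 1

Model a uniform permutation by independent uniform variables $X_1,X_2,\ldots$ in $[0,1]$. Let $T_\tau$ be the least $n$ for which $X_1,\dots,X_n$ has a subsequence with descent word $\tau$. In particular $T_\emptyset=1$.

The first lemma says that runs can be found greedily. A related algorithm appears in [7].

**Lemma 5.** Put $T_0=1$. Let $T_i$ be the least $n$ such that $X_{T_{i-1}},\dots,X_n$ contains a monotone subsequence of length $a_i+1$ in the direction of the $i$th run of $\tau$. Then $T_\tau=T_m$.

*Proof.* By induction on $i$, the $i$th run of any occurrence of $\tau$ ends at a position at least $T_i$.

Conversely, choose a monotone subsequence in each window. Each ends weakly before the next begins. At a junction from U to D, keep only the larger of the two adjoining end terms, which may coincide. At a junction from D to U, keep only the smaller. All required inequalities survive, giving an occurrence of $\tau$ by time $T_m$. ∎

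The next determinant is of the type found for particle systems by Schütz [10] and Johansson [6]. We prove it directly.

**Lemma 6.** $W_a^n(x,y)=\mathbb P\big(\mathrm{is}(x,X_1,\dots,X_n,y)\le a\big)$.

*Proof.* Use patience sorting with $a$ piles and tops $0<x_1\le\dots\le x_a\le1$, where the value 1 denotes an empty pile. A new value replaces the first top exceeding it, and *overflows* if there is none. The $i$th top is the least last term of an increasing subsequence of length $i$. So the first overflow occurs exactly when $\mathrm{is}$ exceeds $a$.

Let $f_n(x_1,\dots,x_a)$ be the probability that inserting $X_1,\dots,X_n,y$ causes no overflow. With $x_0=0$, we have $f_0=\mathbf 1_{x_a>y}$ and
$$f_{n+1}=\sum_{i=1}^a\int_{x_{i-1}}^{x_i}f_n(x_1,\dots,x_{i-1},u,x_{i+1},\dots,x_a)\,du.$$
We claim that
$$f_n=\sum_{k_1+\dots+k_a=n}\binom{n}{k_1,\dots,k_a}\det\big[e_{k_i+j-i}(x_i-y_j)\big]. \tag{4}$$
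For $n=0$ the matrix is triangular, with determinant $\mathbf 1_{x_a>y}$.

In the induction step, the $i$th integral acts only on row $i$. With $d=k_i+j-i$,
$$\int_{x_{i-1}}^{x_i}e_d(u-y_j)\,du=e_{d+1}(x_i-y_j)-e_{d+1}(x_{i-1}-y_j).$$
This is clear if $d\ge0$. If $d<0$, then $j<i$, so $y_j=0$ and $x_{i-1}>0$, and both sides vanish.

By Pascal's rule, the upper limits sum to (4) for $n+1$. The lower limit vanishes for $i=1$. For $i\ge2$, it gives a determinant whose rows $i-1$ and $i$ are interchanged when $k_{i-1}$ and $k_i$ are interchanged. These terms therefore sum to zero. This proves (4).

Starting from the tops $(x,1,\dots,1)$ and using multilinearity gives (2). ∎

Let $T$ be the least $n$ with $\mathrm{is}(x,X_1,\dots,X_n)>a$. Appending 0 to a nonempty sequence does not change $\mathrm{is}$. Hence Lemma 6 gives
$$K_af(x)=\mathbb E\big[z^Tf(1-X_T)\big]. \tag{5}$$
Since $W_a^n\le u_a(n)/n!=O(a^{2n}/n!)$, the kernel is entire in $z$, uniformly in $x$ and $y$.

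The reflection in (5) converts the search for the next decreasing run into a search for an increasing one, and conversely. Lemma 5 and the strong Markov property give
$$\mathbb E z^{T_\tau}=z\int_0^1K_\tau\mathbf 1\,dx.$$
The first formula of Theorem 1 follows, because $b_\tau(n)/n!=\mathbb P(T_\tau>n)$.

For the second, note that
$$t^{\mathrm{len}_\sigma(X_1,\dots,X_n)}=1-(1-t)\sum_\tau t^{|\tau|}\mathbf 1_{T_\tau\le n},$$
summed over the prefixes of $\sigma^\infty=\sigma_1\eta\eta\cdots$. Every factor in this product ends at a run boundary. Multiply by $z^n$, take expectations, and sum over $n$ and over the number of complete copies of $\eta$. This gives (3). ∎

## 3. Proof of Theorem 2

Put
$$V_a^n(x,y)=\frac{W_a^n(1-x,y)}{u_a(n)/n!}\in[0,1],\qquad G_a(x)=e^{-x}\sum_{j<a}\frac{x^j}{j!}.$$

**Lemma 7.** If $n\to\infty$, $nx\to\xi$ and $ny\to\xi'$, then $V_a^n(x,y)\to G_a(\xi/a)G_a(\xi'/a)$. Moreover, $V_a^n(x,0)\le Ce^{-nx/(2a)}$, where $C$ depends only on $a$.

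*Proof.* For $j+l\le n$, consider the permutations in $\mathfrak S_n$ with $\mathrm{is}\le a$. Let $r_n(j,l)$ be the proportion of them in which the subsequence of the $j$ largest values and the subsequence of the $l$ smallest values both have $\mathrm{is}<a$.

If $x+y\le1$, no increasing subsequence of $(1-x,X_1,\dots,X_n,y)$ uses both end terms. The relative order of the $X_i$ is independent of their set of values. Hence
$$V_a^n(x,y)=\mathbb E\,r_n(j,l), \tag{6}$$
where $j$ and $l$ count the $X_i$ above $1-x$ and below $y$, respectively.

We use standard facts on RSK and Schur functions [13, Ch. 7 and its Appendix 1], and the unitary integral of Rains [8]. Apply RSK to the reversed permutation, so that $\mathrm{is}$ is the number of rows. The insertion tableaux of the two subsequences are obtained from the full one by restriction and rectification. By the Littlewood–Richardson rule, the number of admissible insertion tableaux of shape $\lambda$ is
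$$\langle s_\lambda,H_jH_lp_1^{n-j-l}\rangle,\qquad H_j=\sum_{\gamma\vdash j,\ \ell(\gamma)<a}f^\gamma s_\gamma,$$
where $f^\gamma$ counts standard tableaux of shape $\gamma$. Orthogonality of the characters of $U(a)$ now gives
$$u_a(n)\,r_n(j,l)=\int_{U(a)}H_jH_l\,\overline{p_1}^{\,j+l}\,|p_1|^{2(n-j-l)},\qquad u_a(n)=\int_{U(a)}|p_1|^{2n}. \tag{7}$$
Here $p_1$ is the trace, and the measure is Haar probability measure. In particular $u_a(n)\le a^{2n}$.

By RSK for words, $H_j(1^a)$ counts the words of length $j$ on $a$ letters without the subsequence $a,a-1,\dots,1$. Scanning greedily shows that this number is $a^jq_j$, where $q_j=\mathbb P(\mathrm{Bin}(j,1/a)<a)$. Also $|H_j|\le a^jq_j$ on $U(a)$.

For fixed $j,l$, the probability measure proportional to $|p_1|^{2(n-j-l)}$ concentrates on the scalar matrices. On these, the continuous function $H_jH_l\overline{p_1}^{\,j+l}$ equals $a^{2(j+l)}q_jq_l$. So (1) and (7) give $r_n(j,l)\to q_jq_l$.

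For all $j,l$, the first integrand in (7) has modulus at most $a^{2n}q_jq_l|p_1/a|^{2\lfloor n/2\rfloor}$. So (1) also gives $r_n(j,l)\le C'q_jq_l$.

In (6), the variables $j,l$ converge in law to independent Poisson variables with means $\xi,\xi'$. Poisson thinning gives the stated limit. Finally,
$$V_a^n(x,0)\le C'\,\mathbb P(\mathrm{Bin}(n,x/a)<a)\le C'2^a\Big(1-\frac{x}{2a}\Big)^n.\qquad∎$$

We prove Theorem 2 by induction on $m$. The case $m=1$ is (1). For $m\ge2$, the term $n!\,\mathbb P(T_{m-1}>n)$ is exponentially smaller than $L^n$ by induction. It remains to estimate $n!\,\mathbb P(T_{m-1}\le n<T_m)$.

On this event, the terms at positions $T_1,\dots,T_{m-1}$ split the other terms into blocks of sizes $n_1,\dots,n_m$, with sum $n'=n-m+1$. Let $y_i=X_{T_i}$ after a U-run and $y_i=1-X_{T_i}$ after a D-run. Put $y_0=0$ and $V_i=V_{a_i}^{n_i}$. Lemmas 5 and 6 give
$$\mathbb P(T_{m-1}\le n<T_m)=\sum_{n_1+\dots+n_m=n'}J(n_1,\dots,n_m)\prod_{i=1}^m\frac{u_{a_i}(n_i)}{n_i!}, \tag{8}$$
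where
$$J=\int_{[0,1]^{m-1}}V_m(y_{m-1},0)\prod_{i=1}^{m-1}\big(V_i(y_{i-1},0)-V_i(y_{i-1},y_i)\big)\,dy\ \in[0,1].$$

The product $\prod a_i^{2n_i}/n_i!$ is $L^{n'}/n'!$ times a multinomial probability with parameters $a_i^2/L$. By Hoeffding's inequality, tuples with some $|n_i-na_i^2/L|>n^{2/3}$ contribute $O(e^{-cn^{1/3}})L^{n'}/n'!$ to (8), for some $c>0$. This is negligible.

Along any sequence of the remaining tuples, substitute $y_i=Lx_i/n$. The factor of index $i+1$ is at most $V_{i+1}(y_i,0)$, which by Lemma 7 decays exponentially in $x_i$, uniformly in $n$. Dominated convergence gives
$$\Big(\frac nL\Big)^{m-1}J\longrightarrow\prod_{i=1}^{m-1}\int_0^\infty\big(1-G_{a_i}(a_ix)\big)G_{a_{i+1}}(a_{i+1}x)\,dx.$$
Since the sequence was arbitrary, the convergence is uniform over these tuples.

For run lengths $a,b$, the integral equals $\mathbb E(Y_b/b-Y_a/a)^+$, where $Y_a,Y_b$ are independent gamma variables of shapes $a,b$. Their sum has mean $a+b$ and is independent of the beta variable $Y_a/(Y_a+Y_b)$. So the integral is
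$$\binom{a+b}{a}\int_0^{a/(a+b)}\big(a-(a+b)x\big)x^{a-1}(1-x)^{b-1}\,dx=\kappa(a,b),$$
because the integrand is the derivative of $x^a(1-x)^b$.

Insert (1) in (8) and sum the multinomial probabilities. This gives
$$b_\tau(n)\sim\frac{n!}{n'!}L^{n'}\Big(\frac Ln\Big)^{m-1}\prod_{i<m}\kappa(a_i,a_{i+1})\prod_{i=1}^mc_{a_i}\Big(\frac{na_i^2}{L}\Big)^{-(a_i^2-1)/2}.$$
As $n!/n'!\sim n^{m-1}$, Theorem 2 follows. ∎

## 4. Proof of Theorem 3

Integral operators were used in a similar way for periodic descent sets in [2].

Write $K=K_\eta$. Each $K_a$ has a bounded kernel that is continuous off the line $x+y=1$. It is therefore Hilbert–Schmidt and maps $L^2[0,1]$ into $C[0,1]$. Since $\eta$ has at least two runs, $K$ is trace class. Hence $\mathcal D(z,s)$ and $\mathcal D(z,s)(I-sK(z))^{-1}$ are entire [11].

By (3), $(1-z)\mathcal D(z,t^{|\sigma|})A_\sigma(z,t)$ is entire. At $z=1$ every $K_\tau$ fixes $\mathbf 1$, so the numerator of (3) vanishes there for $|t|<1$. The factor $1-z$ can therefore be removed.

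By (5), $Kf(x)=\mathbb E_x[z^Tf(Y)]$, where $T$ is the time taken to complete $\eta$ and $Y$ is the suitably reflected last value.

The coefficient of $z^{n+1}$ in $K_a(x,y)$ is positive if $n\ge a$, $x>0$ and $y<1$. To see this, take all the $X_i$ below $\min(x,1-y)$, with $n-a$ decreasing values followed by $a$ smaller increasing values. After the first run the state lies in $(0,1)$ almost surely. Consequently:

$(\ast)$ For every $x$ and all large $n$, the pair $(T,Y)$ has positive density on $\{n\}\times(0,1)$.

Suppose that $K(z)f=f$ with $|z|\le1$ and $f\ne0$. Then $f$ is continuous. At a point $x$ maximizing $|f|$, we must have $z^Tf(Y)=f(x)$ almost surely. By $(\ast)$, $z=1$ and $f$ is constant. The eigenvalue 1 of $K(1)$ is algebraically simple, since the powers of $K(1)$ are bounded in the supremum norm.

For $u$ near 0, the operator $K(e^u)$ therefore has a simple eigenvalue $e^{\ell(u)}$ with eigenfunction $f_u$. Both are analytic in $u$, with $\ell(0)=0$ and $f_0=\mathbf 1$.

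Give $x$ a stationary distribution of the Markov kernel $K(1)$. One exists because $K(1)$ preserves $C[0,1]$. Then $x$ and $Y$ have the same law. Differentiating $\mathbb E[e^{uT-\ell(u)}f_u(Y)/f_u(x)]=1$ once and twice gives
$$\ell'(0)=\mathbb ET>0,\qquad \ell''(0)=\mathbb E\big(T-\ell'(0)+h(Y)-h(x)\big)^2,$$
where $h=\partial_uf_u|_{u=0}$. By $(\ast)$, $T$ is not a function of $(x,Y)$, so $\ell''(0)>0$.

Near $(u,s)=(0,1)$, $\mathcal D(e^u,s)$ is $1-se^{\ell(u)}$ times a nonvanishing function. Thus there is $R>1$ such that, for $t$ near 1, the only zero of $\mathcal D(z,t^{|\sigma|})$ in $|z|\le R$ is a simple zero $\zeta(t)$. From $\ell(-\psi(w))=-|\sigma|w$ we obtain
$$\mu=\frac{|\sigma|}{\ell'(0)}>0,\qquad \nu=\frac{|\sigma|^2\ell''(0)}{\ell'(0)^3}>0.$$

The residue theorem, applied to $A_\sigma(z,e^w)z^{-n-1}$ on $|z|=R$, now gives
$$\mathbb E e^{w\,\mathrm{len}_\sigma}=e^{n\psi(w)+\chi(w)}\big(1+O(\vartheta^n)\big) \tag{9}$$
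uniformly for complex $w$ near 0, with $\chi$ analytic. The residue at $\zeta$ is nonzero because $A_\sigma(z,1)=1/(1-z)$.

Taking logarithms and applying Cauchy's estimates gives the mean and variance. Hwang's quasi-powers theorem [5] states that an expansion (9) with $\psi''(0)\neq0$ implies normal approximation with uniform error $O(n^{-1/2})$. ∎

## 5. Proof of Theorem 4

We derive a functional equation and exploit its symmetry under $r\mapsto1/r$, in the spirit of the kernel method (compare [3]).

### 5.1 A linear system

By Lemma 5 and patience sorting, $\mathrm{len}_\sigma$ is tracked by a Markov chain (compare the dynamical system in [1]). During a run UU, the state is the list of pile tops, $[x]$ or $[x,y]$ with $x<y$. During a run D, it is the current maximum $\langle y\rangle$. A new value $u$ acts as follows.

| State | Length unchanged | Length increases by 1 |
|---|---|---|
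| $[x]$ | $[u]$ if $u<x$ | $[x,u]$ if $u>x$ |
| $[x,y]$ | $[u,y]$ if $u<x$; $[x,u]$ if $x<u<y$ | $\langle u\rangle$ if $u>y$ |
| $\langle y\rangle$ | $\langle u\rangle$ if $u>y$ | $[u]$ if $u<y$ |

Let $g(x)$, $F(x,y)$ and $h(y)$ denote $\sum_nz^n\,\mathbb E\,t^{\text{increase in }n\text{ steps}}$, started from these three states. Conditioning on the first step gives the following system with $\varepsilon=1$. We will also need $\varepsilon=0$.
$$\begin{aligned}
g(x)&=\varepsilon+z\int_0^xg+ztM(x),\\
F(x,y)&=S(y)+z\int_0^xF(u,y)\,du+z\int_x^yF(x,u)\,du,\\
h(y)&=\Gamma(y)+z\int_y^1h.
\end{aligned} \tag{10}$$
Here
$$M(x)=\int_x^1F(x,u)\,du,\qquad S(y)=\varepsilon+zt\int_y^1h,\qquad \Gamma(x)=\varepsilon+zt\int_0^xg.$$
Put $\alpha=S(0)$, $\gamma=\Gamma(1)$, $\xi=z(1+r)$, $E=e^\xi$, and
$$\hat f(r)=z\int_0^1f(x)e^{\xi(1-x)}\,dx.$$
For $\varepsilon=1$ we have
$$A_{DUU}=\alpha,\qquad A_{UUD}=\gamma,\qquad A_{UDU}=1+t\hat S(0). \tag{11}$$
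For the last identity, the function $g_1$ attached to the initial single U satisfies $g_1(x)=S(x)+z\int_0^xg_1$. Solving gives $z\int_0^1g_1=\hat S(0)$.

### 5.2 The functional equation

Set $c=1-t+t^2$ and
$$Z=\alpha+\varepsilon r\Big(1-t-\frac{cr}{1+r}\Big),\qquad N=Z-sr^2\hat S,\qquad \Psi=\frac{rN}{P}.$$
The function $N$ is entire in $r$ apart from at most a simple pole at $-1$, which is absent if $\varepsilon=0$.

**Lemma 8.** For $z\ne0$, every bounded solution of (10) satisfies
$$\Psi^*-\Psi=\frac{\delta\Lambda}{PP^*},\qquad \Lambda=b+\varepsilon(1-t)\Big(t^2v-\frac{1+t^2+t^4}{v}\Big), \tag{12}$$
where $b=t^4\gamma-\alpha-\varepsilon(1-t)(1+t^2)$.

*Proof.* Note that $\xi/\xi^*=r$ and $1/\xi+1/\xi^*=1/z$. Consider the Bethe-ansatz function
$$k(x,y)=\xi e^{\xi(1-x)+\xi^*(1-y)}-\xi^*e^{\xi^*(1-x)+\xi(1-y)}.$$
Direct integration gives
$$\int_x^yk(u,y)\,du+\int_y^1k(x,u)\,du=\frac{k(x,y)}z-re^{\xi(1-x)}+\frac1re^{\xi^*(1-x)},$$
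$$\int_0^yk(x,y)\,dx=Ee^{\xi^*(1-y)}-E^*e^{\xi(1-y)}.$$
Multiply the equation for $F$ by $k$ and integrate over $0<x<y<1$. By Fubini's theorem the terms $\iint kF$ cancel, leaving $E\hat S^*-E^*\hat S=z(r\hat M-\hat M^*/r)$. In other words,
$$zr\hat M+E^*\hat S\quad\text{is invariant under }r\mapsto1/r. \tag{13}$$

The other two equations in (10) say that
$$\Gamma'/z=\Gamma-\varepsilon(1-t)+zt^2M,\qquad -S'/z=S+t\Gamma-\varepsilon,$$
with $\Gamma(0)=S(1)=\varepsilon$. The transform of $f'/z$ is $f(1)-f(0)E+(1+r)\hat f$. Hence
$$zt^2\hat M=\gamma-\varepsilon E+r\hat\Gamma+\varepsilon(1-t)\frac{E-1}{1+r},$$
$$t\hat\Gamma=\alpha E-\varepsilon-(2+r)\hat S+\varepsilon\frac{E-1}{1+r}.$$
Eliminating $\hat\Gamma$ gives
$$zs\hat M=rEZ^*-r(2+r)\hat S+H,\qquad H=t\gamma-\varepsilon\Big(1+r-\frac c{1+r}\Big).$$
Now use $sr^2E=(1+2r-P)/r$ and $r^2(2+r)-sE^*=r^3P^*$. They give
$$s^2(zr\hat M+E^*\hat S)=rP^*N-\big(rP^*Z+PZ^*/r\big)+R,\qquad R=(2+1/r)Z^*+srH.$$
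The left side is invariant by (13), and $rP^*Z+PZ^*/r$ is visibly invariant. Therefore $PP^*(\Psi^*-\Psi)=R-R^*$.

Up to a term independent of $r$,
$$R=t^4\gamma r+\frac\alpha r+\varepsilon\Big[(1-t)\Big(\frac2r+\frac1{r^2}\Big)-c\Big(\frac1r+\frac1{r^2}\Big)-s(r+r^2)+\frac{c(1-s)}{1+r}\Big].$$
The map $f\mapsto(f-f^*)/\delta$ sends $r^{\pm1}$ to $\pm1$, sends $r^{\pm2}$ to $\pm(v-2)$, and sends $1/(1+r)$ to $-1/v$. It therefore sends $R$ to $\Lambda$. ∎

### 5.3 Proof of part (a)

Take $\varepsilon=1$, $0<|z|<1$ and $|s|<1/8000$.

On the closed discs bounded by $\mathcal C$, we have $|1+2r|\ge\frac12$ and $|r^3E|<40$. So $P\neq0$ there. Outside the open discs, $|r^2(r+2)|\ge7/64$ and $|E^*|\le e^5$. So $P^*\ne0$ there, and $P^*(\infty)=1$.

For $j\ge0$, the form $v^j\delta\Psi\,dr/r$ has no pole inside $\mathcal C$ other than 0. Call its residue there $R_j$. Its pullback under $r\mapsto1/r$ is $v^j\delta\Psi^*\,dr/r$. The pullback has no pole outside $\mathcal C$ other than $\infty$, because $\delta$ cancels the pole at $-1$. Its residue at $\infty$ is $R_j$. Thus (12) gives
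$$\frac1{4\pi i}\oint_{\mathcal C}\frac{v^j\delta^2\Lambda}{PP^*}\frac{dr}r=-R_j.$$

The first three Taylor coefficients of $N$ are $N_0=\alpha$, $N_1=1-t$ and $N_2=-c-s\hat S(0)$. Since $P=1+2r+O(r^3)$,
$$-R_0=N_0,\qquad -R_1=N_1,\qquad -R_2=N_0+2N_1+N_2.$$

Temporarily define $\beta=b/(1-t)$. Then the contour integral equals $(1-t)B_j$.

The case $j=1$ says that $B_1=1$. Expanding in $s$ and taking residues gives $I_1=se^{-z}+O(s^2)$, so $I_1\not\equiv0$. Solving $B_1=1$ gives the stated value of $\beta$.

By (11), the cases $j=0$ and $j=2$ say that
$$(1-t)B_0=A_{DUU},\qquad (1-t)B_2=A_{DUU}+1-t-t^2A_{UDU}.$$
The definition of $b$ says that $t^4A_{UUD}=A_{DUU}+(1-t)(1+t^2+\beta)$. These are the three asserted identities. ∎

As a check, expansion gives $B_0=1+te^z+t^2(e^{2z}+1)/2+\cdots$. This agrees with $b_D(n)=1$ and with $b_{DU}(n)=2^{n-1}$ for $n\ge1$.

### 5.4 Proof of part (b)

**The zeros of $P_1$.** We have
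$$P_1(r)=(1+r)^2(1-f(r)),\qquad f(r)=r^2\int_0^1ye^{(1+r)y}\,dy. \tag{14}$$
On $(0,\infty)$ we have $f'>0$, and $f(0)=0$ and $f(1)>1$. This gives a unique positive zero $\rho$, which is simple and less than 1. On $[-1,0]$ we have $f\le r^2e^{1+r}/2\le\frac12$.

If $|r|\le1$ and $\theta=\arg r\in(0,\pi)$, then $f(r)$ has an argument in $(2\theta,2\theta+\sin\theta)\subset(0,2\pi)$, so $f(r)\ne1$. The lower half-disc follows by conjugation. Thus the only zeros of $P_1$ in the closed unit disc are $\rho$ and a double zero at $-1$.

**A homogeneous solution.** The three statistics differ by at most 2, so they have the same $\mu$. Take $\sigma=DUU$, so that $\eta=UUD$.

For $t$ near 1, put $z=\zeta(t)$. Let $g$ be the eigenfunction from Section 4, so that $t^3K_\eta g=g$. Define
$$h(y)=t\,\mathbb E_{\langle y\rangle}[z^Tg(X_T)],\qquad F(x,y)=t\,\mathbb E_{[x,y]}[z^Th(X_T)],$$
where $T$ is the time of the next increase in length. The tails of $T$ are uniformly superexponential, so these functions are bounded and analytic in $t$. Conditioning on the first step and using $t^3K_\eta g=g$ shows that they solve (10) with $\varepsilon=0$.

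At $t=z=1$ we have $g=F=h=1$ and $S(y)=1-y$. By (14), $N=P_1/(1+r)^2$. Hence $\Psi=1/v$, and (12) gives $b=0$.

Let a dot denote $d/ds$ at $s=1$ along $z=\zeta(t)$. Then $\dot z=-\mu/3$. Differentiating (12) and the definition of $\Psi$ gives
$$\dot\Psi^*-\dot\Psi=\frac{\dot b\,\delta}{P_1P_1^*},\qquad \dot\Psi=\frac{r\dot N}{P_1}+\frac{r^3e^{1+r}\big(1-\mu(1+r)/3\big)}{vP_1}. \tag{15}$$
Here $\dot N$ is entire and has no linear term. We compute $\dot b$ in two ways.

**Local computation.** Put $r=-e^u$, so that $r\mapsto1/r$ becomes $u\mapsto-u$. Then
$$v=-u^2+O(u^4),\qquad \delta=-2u+O(u^3),\qquad \frac{P_1}{r^3e^{1+r}}=-\frac{u^2}2+\frac{7u^3}6+O(u^4).$$
It follows that
$$\dot\Psi=2u^{-4}+\tfrac23(\mu+7)u^{-3}+O(u^{-2}),\qquad \frac{\delta}{P_1P_1^*}=-8u^{-3}+O(u^{-2}).$$
Comparing coefficients of $u^{-3}$ in (15) gives
$$\dot b=(\mu+7)/6. \tag{16}$$

**Global computation.** Write the two summands of $\Omega$ as $\Omega_0$ and $2\Omega_1$. Then
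$$\Omega_0=-\frac1{2\pi i}\oint_{|r|=1}\frac{v\delta^2}{P_1P_1^*}\frac{dr}r,\qquad \Omega_1=\operatorname*{Res}_{r=\rho}\frac{v\delta^2}{rP_1P_1^*}.$$
The form $\omega=v\delta\dot\Psi\,dr/r$ has at most three poles in the closed unit disc.

- At $0$ its residue is zero, since $\dot N$ has no linear term.
- At $-1$ it has a simple pole with residue 4, by the local computation.
- At $\rho$ its residue is $-\dot b\,\Omega_1$. This follows from (15), since $P_1(1/\rho)\ne0$ and so $\dot\Psi^*$ is regular at $\rho$.

Hence the principal value of $\frac1{2\pi i}\oint_{|r|=1}\omega$ is $2-\dot b\,\Omega_1$.

The map $r\mapsto1/r$ reverses the unit circle. So the pullback $v\delta\dot\Psi^*\,dr/r$ has the opposite principal value. Subtracting and using (15) gives
$$-\dot b\,\Omega_0=-2(2-\dot b\,\Omega_1),$$
that is, $\dot b\,\Omega=4$. Together with (16), this yields $\mu=24/\Omega-7$. ∎

## References

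1. A. Abrams, E. Babson, H. Landau, Z. Landau, J. Pommersheim, A central limit theorem for repeating patterns, *Electron. J. Combin.* 33(2) (2026), P2.56; arXiv:1204.2872.
2. E. A. Bender, W. J. Helton, L. B. Richmond, Asymptotics of permutations with nearly periodic patterns of rises and falls, *Electron. J. Combin.* 10 (2003), R40.
3. M. Bousquet-Mélou, Counting permutations with no long monotone subsequence via generating trees and the kernel method, *J. Algebraic Combin.* 33 (2011); arXiv:1006.0311.
4. I. M. Gessel, Symmetric functions and P-recursiveness, *J. Combin. Theory Ser. A* 53 (1990).
5. H.-K. Hwang, On convergence rates in the central limit theorems for combinatorial structures, *European J. Combin.* 19 (1998).
6. K. Johansson, A multi-dimensional Markov chain and the Meixner ensemble, *Ark. Mat.* 48 (2010); arXiv:0707.0098.
7. K. Menon, A. Singh, Descent-restricted subsequences via RSK and evacuation, arXiv:2602.04767.
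8. E. M. Rains, Increasing subsequences and the classical groups, *Electron. J. Combin.* 5 (1998), R12.
9. A. Regev, Asymptotic values for degrees associated with strips of Young diagrams, *Adv. Math.* 41 (1981).
10. G. M. Schütz, Exact solution of the master equation for the asymmetric exclusion process, *J. Stat. Phys.* 88 (1997).
11. B. Simon, *Trace Ideals and Their Applications*, 2nd ed., Amer. Math. Soc., 2005.
12. R. P. Stanley, Longest alternating subsequences of permutations, *Michigan Math. J.* 57 (2008); arXiv:math/0511419.
13. R. P. Stanley, *Enumerative Combinatorics*, vol. 2, Cambridge Univ. Press, 1999.
14. H. Widom, On the limiting distribution for the length of the longest alternating sequence in a random permutation, *Electron. J. Combin.* 13 (2006), R25.
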